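# A short proof that insecurity for assertions is in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Dolev-Yao model with assertions, agents exchange logical statements about terms, and these may contain equalities and existential quantifiers. Ramanujam, Sundararajan and Suresh showed that insecurity for boundedly many sessions is in NP in this model. Their argument normalizes derivations, makes them typed, and then shrinks several interacting substitutions. We give a proof that needs neither normal nor typed derivations. Derivability is truth in a canonical structure, and one operation on terms carries the canonical structures of an attack to those of a small attack. This operation bounds the intruder's messages and the quantifier witnesses of all agents at once.

## 1 Introduction

### 1.1 Protocols with assertions

Symbolic analysis treats messages as terms, and treats the network as an intruder who can forge whatever a fixed set of deduction rules allows [DY83]. In the extension proposed in [RSS17], a message may also be an *assertion*, a formula that reveals partial information about terms.

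**Example 1.** A voter encrypts a vote $v$ under a key $k$ and sends
$$\exists x\,\exists y.\ \bigl(\{x\}_y\bowtie\{v\}_k\ \wedge\ x\twoheadleftarrow\{0,1\}\bigr).$$
Here $\bowtie$ is equality and $\twoheadleftarrow$ is list membership. The recipient learns that the ciphertext holds a legal vote, and may combine this fact with others or pass it on.

### 1.2 The insecurity problem for finitely many sessions

The insecurity problem asks whether some execution with at most $K$ sessions lets the intruder derive a given secret. When messages are terms, Rusinowitch and Turuani [RT03] place it in NP by showing that every attack can be replaced by a small one. Assertions add a second unbounded choice, namely the witnesses for quantifiers. Messages and witnesses must then be shrunk together, without losing any equality that the attack relies on.

Ramanujam, Sundararajan and Suresh [RSS23] showed that the problem stays in NP. We reprove their theorem for the whole assertion language and for general constructor-destructor theories. We dispense with their normalization theorems, their subterm property for equality proofs, their typed proofs and minimal variables, and their separate argument for honest agents. The only outside result we use is that congruence closure takes polynomial time.

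### 1.3 Related work

The closest work is [RSS23] and its earlier version [RSS22]. From them we take the kernel of a knowledge state, the use of a ground substitution satisfying all communicated equalities, and the insight that nontrivial projections involve only terms that match the protocol text. Our Lemma 13 does the job of their normal form for equality proofs.

Replacing irrelevant terms by a known name, and tracing such terms back to the intruder, are ideas of [RT03]. The conservative solutions of [ACRT11] are in the same spirit. Theorem 15 uses the monotonicity and origination conditions familiar from constraint solving [MS01], and Lemma 2 is the usual locality argument [McA93]. Closing a set of equations first downwards and then upwards goes back to work on recursive data structures [Opp80]; see also [KR89]. Using a model in place of proof normalization is a standard device in logic.

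What we add is the canonical structure for assertions (Definition 11) and a collapse that works modulo provable equality (Definition 16).

### 1.4 Organization of the paper

Section 2 sets out the model and states the theorem. Section 3 outlines the argument, and Section 4 gives it in full. Section 5 discusses extensions.

## 2 Modeling security protocols

### 2.1 Terms: syntax and derivation system

Terms are built from names and variables by finitely many operators of positive arity, among them a unary $pk$. A term $f(\bar t)=f(t_1,\dots,t_k)$ is *compound*, and the $t_j$ are its *arguments*. A term is *ground* if it has no variables. We write $\mathsf{st}(\cdot)$ for the set of subterms and $|t|$ for the size of $t$ as a tree. Algorithms represent terms as DAGs.

Each operator has a *constructor rule*, which derives $f(\bar t)$ from its arguments. The *destructor rules* are the substitution instances of a fixed finite set of schemes. A scheme derives an argument of its *major premise*, and each of its other premises is a name or a subterm of the major premise. For example, asymmetric decryption derives $x$ from $\{\!|x|\!\}_{pk(y)}$ and $y$.

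Let $\overline X$ be the set of terms derivable from $X$. Clearly $\lambda\overline X\subseteq\overline{\lambda X}$ for every substitution $\lambda$. A member of $\overline X$ is *transparent* if it is compound and all its arguments lie in $\overline X$. Otherwise it is *opaque*.

**Lemma 2.** *For finite $X$, every opaque member of $\overline X$ lies in $\mathsf{st}(X)$, and $t\in\overline X$ is decidable in polynomial time.*

*Proof.* Let $Y$ be the closure of $X$ under those rules whose premises and conclusion lie in $\mathsf{st}(X)$. Let $Z$ be the closure of $Y$ under constructors. By induction on terms, a member of $Z$ that is a name or lies in $\mathsf{st}(X)$ belongs to $Y$.

Take a destructor rule with premises in $Z$. If its major premise is in $Y$, then so are its other premises, and hence its conclusion. Otherwise the major premise was constructed from members of $Z$, and the conclusion is one of them. So $Z=\overline X$, which gives the first claim. For the second, compute $Y$ by saturation and test $t\in Z$ bottom-up. ∎

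### 2.2 Assertions

Assertions are given by
$$\alpha::=t\bowtie u\ \mid\ Q(\bar t)\ \mid\ t\twoheadleftarrow\ell\ \mid\ s\ \mathit{says}\ \alpha\ \mid\ \alpha\wedge\alpha\ \mid\ \exists x.\alpha .$$
Here $Q$ is a predicate, the *list* $\ell$ is a finite set of names, and the *speaker* $s$ is a variable or a term without bound variables. The first four forms are *atomic*. We identify assertions up to renaming of bound variables, and keep bound variables distinct from each other and from all free variables.

An occurrence of a term in $\alpha$ is *public* if it contains no variable bound in $\alpha$ and is maximal with this property. Speakers and list entries count as occurrences of terms. We write $\mathsf{pubs}(\alpha)$ for the set of terms that have a public occurrence. A substitution acts inside the public occurrences and changes nothing else, so $\mathsf{pubs}(\lambda\alpha)=\lambda\,\mathsf{pubs}(\alpha)$.

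### 2.3 Abstractability and proof system

For a set $S$ of terms and a set $A$ of assertions, the following rules define $S;A\vdash\alpha$. The left-hand side is $S;A$ unless shown. We call the rules from eq to wk the *atomic rules*.

| Rule | Premises | Conclusion | Side condition |
|---|---|---|---|
| ax | | $\alpha$ | $\alpha\in A$ |
| eq | | $t\bowtie t$ | $t\in\overline S$ |
| sym | $t\bowtie u$ | $u\bowtie t$ | |
| trans | $t\bowtie u,\ u\bowtie v$ | $t\bowtie v$ | |
| cons | $t_j\bowtie u_j$ for all $j$ | $f(\bar t)\bowtie f(\bar u)$ | |
| proj | $f(\bar t)\bowtie f(\bar u)$ | $t_j\bowtie u_j$ | all of $\bar t,\bar u$ lie in $\overline S$ |
| subst | $t\twoheadleftarrow\ell,\ t\bowtie u$ | $u\twoheadleftarrow\ell$ | |
| prom | $t\twoheadleftarrow\{n\}$ | $t\bowtie n$ | |
| int | $t\twoheadleftarrow\ell,\ t\twoheadleftarrow\ell'$ | $t\twoheadleftarrow\ell\cap\ell'$ | |
| wk | $t\bowtie n$ | $t\twoheadleftarrow\ell$ | $n\in\ell\subseteq\overline S$ |
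| say | $\alpha$ | $pk(k)\ \mathit{says}\ \alpha$ | $k\in\overline S$ |
| ∧i | $\alpha_0,\ \alpha_1$ | $\alpha_0\wedge\alpha_1$ | |
| ∧e | $\alpha_0\wedge\alpha_1$ | $\alpha_j$ | |
| ∃i | $\alpha[t/x]$ | $\exists x.\alpha$ | $t\in\overline S$, and $x$ is abstractable |
| ∃e | $\exists x.\alpha$ and $S\cup\{y\};A\cup\{\alpha[y/x]\}\vdash\gamma$ | $\gamma$ | $y$ is fresh |

In ∃i, $x$ is *abstractable* if, for every occurrence in $\alpha$ of a compound term containing $x$, each argument of that term is derivable from $S$, $x$ and the variables bound above the occurrence.

### 2.4 Protocols and runs

A *protocol* is a finite set of roles. A *role* is a finite sequence of steps $\beta\Rightarrow\alpha$, meaning "receive $\beta$, then send $\alpha$". A term $t$ is sent as $t\bowtie t$. A *session* is a prefix of a role, assigned to an honest agent, in which the free variables that first occur in a sent assertion have been replaced by names. So every remaining free variable is received before it is sent. Different sessions have disjoint variables.

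Each agent $a$, including the intruder $I$, starts with a finite set $X_a$ of ground terms that contains a name, such as its secret key. We take these sets to be given with the protocol. After receiving the assertions $A$, the agent's knowledge is
$$\mathsf k_a(A)=(X_a\cup\mathsf{pubs}(A);\,A).$$

**Definition 3.** Let $\xi=(a_i:\beta_i\Rightarrow\alpha_i)_{1\le i\le L}$ be an interleaving of sessions, and let $\sigma$ map its free variables to ground terms. Given an assertion $\gamma$, put
$$\beta_{L+1}=\gamma,\qquad A_i=\{\alpha_j: j<i\},\qquad B_i=\{\beta_j: j\le i,\ a_j=a_i\}.$$
Then $(\xi,\sigma)$ is an *attack* on $\gamma$ if
$$\begin{aligned}
(\mathrm I_i)\qquad &\mathsf k_I(\sigma A_i)\vdash\sigma\beta_i&&\text{for }1\le i\le L+1,\\
(\mathrm H_i)\qquad &\mathsf k_{a_i}(B_i)\vdash\alpha_i&&\text{for }1\le i\le L.
\end{aligned}$$
The *insecurity problem* asks, given a protocol, $\gamma$, and $K$ in unary, whether there is an attack on $\gamma$ with at most $K$ sessions.

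**Theorem 4** ([RSS23]). *The insecurity problem is in NP.*

**Remark 5.** This is the model of [RSS23], with the following points made explicit.

- Our condition on destructor schemes follows from the subterm property assumed there. Any other premise has an instance that can be supplied by constructors without being a subterm of the hypotheses.
- Maximality of public terms refers to occurrences. In $\exists x.\{x\}_k\bowtie\{m\}_k$, both $k$ and $\{m\}_k$ are public. The wording in [RSS23] can be read as excluding $k$, but its lemmas on kernels need $k$ to be public.
- We allow compound terms in predicates and to the left of $\twoheadleftarrow$, and speakers other than public keys. This makes the syntax closed under substitution. As in [RSS23], the inside of a speaker cannot be abstracted.
- Abstractability is the definition by positions, unfolded. The many-premise forms of trans and int are iterates of ours.

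## 3 Proof strategy for the insecurity problem

We first replace derivability by truth. The rules are sound in the algebra of ground terms, so the equalities communicated in an attack have a common solution $\omega$. Given such a solution, provable equality is obtained by closing the known equalities under projection and then under congruence. This yields a structure in which exactly the derivable assertions hold. Once witnesses are supplied, truth in that structure can be checked in polynomial time.

We then shrink the attack. We collect a set $U$ of linearly many terms, essentially the values taken by subterms of the protocol text, together with their images under $\omega$. To collapse a term, we replace it by a provably equal member of $U$, or by a fixed name if there is none, and continue with the arguments. The result has at most $|U|$ subterms by construction, so the only task is to show that collapsing preserves truth.

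**Example 6.** Suppose that the intruder knows $n$, $y$ and $y\bowtie n$, and must derive
$$\exists x_0\dots x_d.\ \bigl(x_0\bowtie n\wedge x_1\bowtie(x_0,x_0)\wedge\dots\wedge x_d\bowtie(x_{d-1},x_{d-1})\bigr).$$
Any complete binary tree of depth $d$ with leaves in $\{n,y\}$ is a witness for $x_d$, and it may have exponentially many distinct subterms. Yet each subterm has the same ground value as a subterm of the goal. An operation that only erases terms with irrelevant ground values, like the zap of [RSS23], leaves this witness intact. This is why we pass to provably equal representatives.

## 4 Solving the insecurity problem

### 4.1 Models and kernels

**Definition 7.** A *structure* is a pair $M=(D,\Phi)$, where $D=\overline D$ is a set of terms and $\Phi$ is a set of atomic assertions with $\mathsf{pubs}(\Phi)\subseteq D$. It is a *model* if $\Phi$ is closed under the atomic rules, with $D$ in place of $\overline S$. Truth in a structure is the least relation such that:

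- $M\models\alpha$ if $\alpha\in\Phi$;
- $M\models\alpha\wedge\beta$ if $M\models\alpha$ and $M\models\beta$;
- $M\models pk(k)\ \mathit{says}\ \alpha$ if $k\in D$ and $M\models\alpha$;
- $M\models\exists x.\alpha$ if $\mathsf{pubs}(\exists x.\alpha)\subseteq D$ and $M\models\alpha[t/x]$ for some *witness* $t\in D$.

An immediate induction gives
$$M\models\alpha\quad\Longrightarrow\quad\mathsf{pubs}(\alpha)\subseteq D.\tag{1}$$
In establishing $M\models\alpha$, each quantifier of $\alpha$ is treated at most once. So the witnesses can be recorded as a substitution on the bound variables of $\alpha$, with arbitrary values in $D$ for untreated quantifiers.

**Lemma 8 (Soundness).** *Let $M=(D,\Phi)$ be a model and $\lambda$ a substitution with $\lambda S\subseteq D$ and $M\models\lambda A$. If $S;A\vdash\gamma$, then $M\models\lambda\gamma$.*

*Proof.* We use induction on the derivation, for all $\lambda$ at once. Since $\lambda\overline S\subseteq D$, every rule other than ∃e and ∃i is immediate from Definition 7.

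For ∃e, the first premise gives a witness $t$ for $\lambda(\exists x.\alpha)$. Apply the induction hypothesis to the second premise with $\lambda[y\mapsto t]$.

For ∃i, the witness is $\lambda t$. It remains to show $\lambda s\in D$ for each public occurrence $s$ in $\exists x.\alpha$. Suppose $s$ is an argument of a term containing $x$. By abstractability, $s$ is derivable from $S$ and some bound variables. These occur neither in $S$ nor in $s$, so replacing them by $t\in\overline S$ shows that $s\in\overline S$. In the remaining case $s$ is also public in $\alpha[t/x]$, and (1) applies. ∎

**Definition 9.** A *state* is a finite pair $(S;A)$ with $\mathsf{pubs}(A)\subseteq\overline S$. Its *kernel* $(T;E)$ is obtained by repeating two steps until all assertions are atomic:

- replace $\alpha\wedge\beta$ by $\alpha$ and $\beta$;
- replace $\exists x.\alpha$ by $\alpha[y/x]$ for a fresh variable $y$, and add $y$ to the set of terms.

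A *solution* of the kernel is a map $\omega$ from all variables to ground terms such that $\omega t=\omega u$ for each $t\bowtie u$ in $E$, and $\omega t\in\ell$ for each $t\twoheadleftarrow\ell$ in $E$.

Each step yields a state, since the public terms of $\alpha[y/x]$ are built by constructors from $y$ and those of $\exists x.\alpha$. We keep repeated assertions, so that taking kernels commutes with substitution.

**Lemma 10.** *In an attack, the kernel of each state in $(\mathrm I_i)$ and $(\mathrm H_i)$ has a solution.*

*Proof.* Let $G$ be the structure whose terms are all ground terms, and whose assertions are all ground $t\bowtie t$, all $n\twoheadleftarrow\ell$ with $n\in\ell$, and all predicate and *says* assertions without free variables. It is clearly a model.

By induction on $i\le L$, we have $G\models\sigma\beta_i$ and $G\models\sigma\alpha_i$. The first follows from $(\mathrm I_i)$ and Lemma 8 with $\lambda$ the identity. The second follows from $(\mathrm H_i)$ and Lemma 8 with $\lambda=\sigma$.

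So $G\models\sigma A$ for each state $(S;A)$ in question. Follow the construction of its kernel, extending $\sigma$ by sending each fresh variable to a witness for the quantifier just removed. Give all other variables arbitrary ground values. ∎

### 4.2 The canonical structure

**Definition 11.** Let a state have kernel $(T;E)$, and put $D=\overline T$. Let $\sim$ be the least equivalence relation on $D$ such that:

- (S1) $t\sim u$ whenever $t\bowtie u$ is in $E$;
- (S2) if $f(\bar t)\sim f(\bar u)$ and both terms are transparent, then $t_j\sim u_j$ for all $j$;
- (S3) if $t$ is confined to $\{n\}$, then $t\sim n$.

Here $t$ is *confined to* $\ell$ if $\ell=\ell_1\cap\dots\cap\ell_k$ for some $k\ge1$ and assertions $s_j\twoheadleftarrow\ell_j$ in $E$ with every $s_j\sim t$.

Let $\approx$ be the least congruence on $D$ that contains $\sim$. Let $\Phi$ consist of:

- the members of $E$;
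- all $t\bowtie u$ with $t\approx u$;
- all $t\twoheadleftarrow\ell$ such that $t$ is confined to $\ell$, or $t\approx n\in\ell\subseteq D$ for some $n$.

Then $(D,\Phi)$ is the *canonical structure* of the state.

The equalities and memberships of $E$ also fall under the last two clauses. Induction on the definitions gives two facts.

**Observation 12.**

1. *If $t\sim u$ and $t\ne u$, then $t,u\in\mathsf{st}(E)$.*
2. *Let $\omega$ be a solution. If $t\approx u$, then $\omega t=\omega u$. If $t\twoheadleftarrow\ell$ is in $\Phi$, then $\omega t\in\ell$.*

Call a pair $t\sim u$ an *outer link*. Call a pair $f(\bar t),f(\bar u)$ with $t_j\approx u_j$ for all $j$ an *inner link*. Both ends of an inner link are transparent.

**Lemma 13.** *If $t\approx u$, then $t$ and $u$ are joined by a possibly empty chain of links through distinct terms, in which every interior term is an end of both an outer link and an inner link.*

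*Proof.* Being joined by a chain is a congruence lying between $\sim$ and $\approx$, so it equals $\approx$. Take a shortest chain. Each kind of link is transitive, so the two kinds alternate. ∎

**Theorem 14.** *Let $M$ be the canonical structure of a state $(S;A)$, and let $\gamma$ avoid the fresh variables of the kernel. If $M\models\gamma$, then $S;A\vdash\gamma$. The converse holds if the kernel has a solution.*

*Proof.* Every clause of Definition 11 is justified by ax and the atomic rules. In particular, confinement uses subst and int, and (S3) adds prom. So $T;E$ derives every member of $\Phi$.

The other three clauses of truth are matched by ∧i, say and ∃i. Abstractability holds because an argument of a term containing $x$ is built by constructors from bound variables in scope and public terms of $\exists x.\alpha$, and the latter lie in $D$. Thus $M\models\gamma$ gives $T;E\vdash\gamma$. Undoing the steps of Definition 9 with ∧e and ∃e gives $S;A\vdash\gamma$.

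For the converse, let $\omega$ be a solution. We have $S\subseteq D$ and $M\models E$. Going backwards through the construction of the kernel, with the fresh variables as witnesses, gives $M\models A$. By Lemma 8, it suffices to show that $M$ is a model. Closure under eq, sym, trans, cons, prom and wk holds by definition. Three rules remain.

- **proj.** Let $f(\bar t)\approx f(\bar u)$, with both terms transparent, and take a chain from Lemma 13. All its terms are transparent. They have the same image under $\omega$, so they all have head $f$. Across each link the $j$-th arguments are related by $\approx$: by (S2) for an outer link, and by definition for an inner one. Hence $t_j\approx u_j$.
- **subst.** Let $t\twoheadleftarrow\ell$ be in $\Phi$ and $t\approx u$. The case $t\approx n\in\ell\subseteq D$ is clear. If $t$ is confined to $\ell$, then $\omega t$ is a name, so a chain from $t$ to $u$ has no inner link. Hence $t\sim u$, and $u$ is confined to $\ell$.
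- **int.** If $t$ is confined to both $\ell$ and $\ell'$, it is confined to $\ell\cap\ell'$. Otherwise, say, $t\approx n\in\ell\subseteq D$. Then $n=\omega t\in\ell'$, so $t\approx n\in\ell\cap\ell'\subseteq D$. ∎

### 4.3 Small substitutions

The next theorem serves for both the intruder and the honest agents. Its states and assertions may have free variables outside the domain of $\sigma$.

**Theorem 15.** *Let $(S_1;A_1)\subseteq\dots\subseteq(S_r;A_r)$ be states, with a name $\mathsf m\in S_1$. Let $\beta_1,\dots,\beta_r$ be assertions and $\sigma$ a ground substitution. Suppose that:*

- *(i) $\sigma S_i;\sigma A_i\vdash\sigma\beta_i$ for all $i$;*
- *(ii) the kernel of $(\sigma S_r;\sigma A_r)$ has a solution $\omega$;*
- *(iii) each variable of $\mathrm{dom}(\sigma)$ that occurs in $S_i$ is free in some $\beta_j$ with $j<i$.*

*Then there is a ground $\sigma'$ with the same domain such that each $\sigma'\beta_i$ is true in the canonical structure of $(\sigma'S_i;\sigma'A_i)$. Moreover, each value of $\sigma'$ and each witness can be taken to have $O(N)$ subterms, where $N$ is the total size of $S_r,A_r,\beta_1,\dots,\beta_r$.*

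We fix these data for the rest of the subsection. Let $(T_i;E_i)$ be the kernel of $(S_i;A_i)$, with fresh variables chosen so that the kernels increase with $i$. Let $M_i$ be the canonical structure built from $(\sigma T_i;\sigma E_i)$, with terms $D_i$ and relations $\sim_i$ and $\approx_i$. Since $\omega$ solves all these kernels, Theorem 14 gives $M_i\models\sigma\beta_i$. Extend $\sigma$ to a substitution $\tau$ that sends the bound variables of each $\beta_i$ to their witnesses.

Put
$$P=\{\tau c:\ c\in\mathsf{st}(T_r,E_r,\beta_1,\dots,\beta_r)\}.$$
Here $c$ may be a variable. A subterm of $\sigma T_r$ or $\sigma E_r$ outside $P$ must lie within a value of $\sigma$. Therefore
$$\text{every subterm of }\sigma T_r\text{ or }\sigma E_r\text{ is in }P\text{ or is ground.}\tag{2}$$

Enlarge $P$ to $P^+$ as follows. Whenever a substitution $\theta$ sends the major premise of a destructor scheme into $P$, add $\theta q$ for every subterm $q$ of that scheme. Finally, put
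$$U=P^+\cup\omega P^+.$$
Then $\mathsf m\in U$ and $\omega U\subseteq U$. An instance of a scheme is determined by its major premise, so $|U|=O(N)$.

**Definition 16 (Collapse).** Let $\approx_0$ be equality of terms. For $0\le i\le r$ and any term $t$, put
$$\rho_i t=\begin{cases}t&\text{if }t\in U,\\ \text{a chosen }u\in U\text{ with }u\approx_i t&\text{if }t\notin U\text{ and there is one},\\ \mathsf m&\text{otherwise,}\end{cases}$$
and
$$h_it=\begin{cases}f(h_iu_1,\dots,h_iu_k)&\text{if }\rho_it=f(u_1,\dots,u_k),\\ \rho_it&\text{if }\rho_it\text{ is a name or a variable.}\end{cases}$$

The recursion terminates: in the first case $\omega\rho_it=\omega t$, so $|\omega u_j|<|\omega t|$. Note that $h_it=h_i\rho_it$.

**Observation 17.**

1. *Every term $h_it$ has at most $|U|$ subterms.*
2. *The map $h_i$ fixes the names and variables in $U$, and $h_if(\bar u)=f(h_i\bar u)$ whenever $f(\bar u)\in U$. Hence, if a substitution $\lambda$ sends all subterms of $c$ into $U$, then $h_i(\lambda c)$ is the instance of $c$ under $x\mapsto h_i(\lambda x)$.*
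3. *On ground terms, $h_i$ agrees with $h_0$ and takes ground values.*

*Proof.* The range of $h_i$ is closed under subterms and equals $h_iU$, which gives item 1. Item 2 holds because $\rho_i$ fixes $U$. For item 3, if $t$ is ground and $t\approx_iu\in U$, then $t=\omega u\in U$. So the middle case of $\rho_i$ never arises for ground terms. ∎

Define $\sigma'x=h_0(\sigma x)$ for $x\in\mathrm{dom}(\sigma)$. Extend $\sigma'$ to $\tau'$ by $\tau'x=h_i(\tau x)$ for $x$ bound in $\beta_i$. By Observation 17, $\sigma'$ is ground, all these values have at most $|U|$ subterms, and
$$h_i(\tau c)=\tau'c\ \text{ for }c\in\mathsf{st}(T_i,E_i,\beta_i),\qquad h_0(\sigma c)=\sigma'c\ \text{ for }c\in\mathsf{st}(T_i).\tag{3}$$

Let $M_i'$ be the canonical structure built from $(\sigma'T_i;\sigma'E_i)$, with terms $D_i'$ and relations $\sim_i'$ and $\approx_i'$. We show that $h_i$ maps $M_i$ into $M_i'$.

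**Lemma 18.** *$h_iD_i\subseteq D_i'$ for $1\le i\le r$.*

*Proof.* We first treat $h_0$. Let $\partial t$ consist of $t$ and the arguments of all subterms of $t$ that lie outside $P$. We claim that
$$h_0(\partial t)\subseteq D_i'\quad\text{for all }t\in D_i.$$
We use induction on $i$, and within it induction on the derivation of $t$ from $\sigma T_i$.

- **Hypothesis.** Let $t=\sigma c$ with $c\in T_i$. Then $h_0t=\sigma'c\in D_i'$ by (3). A subterm $s\notin P$ of $t$ is a subterm of $\sigma x$ for some $x\in\mathrm{dom}(\sigma)$ occurring in $c$. By (iii), $x$ occurs in a public term $b$ of some $\beta_j$ with $j<i$, and $\sigma b\in D_j$ by (1). The arguments of $s$ lie in $\partial(\sigma b)$, so $h_0$ sends them into $D_j'\subseteq D_i'$.
- **Constructor.** Let $t=f(\bar t)$ be derived from $\bar t$. Then $\partial t\subseteq\{t\}\cup\bigcup_j\partial t_j$, so only $t$ itself needs checking. Its image is $\mathsf m$ or $f(h_0\bar t)$, and both lie in $D_i'$.
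- **Destructor.** Let $t$ be an argument of the major premise $s$. Then $\partial t\subseteq\{t\}\cup\partial s$, so again only $t$ needs checking. If $s\notin P$, then $t\in\partial s$. If $s\in P$, then by the choice of $P^+$ and Observation 17(2), $h_0$ sends the rule to another instance of the same scheme. The premises of that instance lie in $D_i'$, and hence so does $h_0t$.

This proves the claim, and in particular $h_0D_i\subseteq D_i'$.

Now we show $h_it\in D_i'$ for $t\in D_i$, by induction on $|\omega t|$. Put $u=\rho_it\in D_i$. If $u$ is transparent, apply the induction hypothesis to its arguments and then a constructor. If $u$ is opaque, then $u\in\mathsf{st}(\sigma T_i)$ by Lemma 2. So $u$ is ground or equals $\sigma c$ with $c\in\mathsf{st}(T_i)$. By Observation 17(3) or by (3), respectively, $h_it=h_iu=h_0u\in D_i'$. ∎

**Lemma 19.** *Fix $1\le i\le r$ and omit it from the notation.*

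1. *If $t\sim u$ and $t\ne u$, then $t,u\in U$.*
2. *If $t\sim u$, then $ht\sim'hu$. If $t$ is confined to $\ell$ in $M$, then $ht$ is confined to $\ell$ in $M'$.*
3. *If $t\approx u$, then $ht\approx'hu$.*

*Proof.* *Item 1.* By Observation 12(1) and (2), each of $t,u$ is in $P$ or is ground. They are distinct and $\omega t=\omega u$, so one of them, say $t$, is not ground. Then $t\in P$, and either $u\in P$ or $u=\omega u=\omega t\in U$.

*Item 2.* We use induction on the generation of $\sim$. Reflexivity follows from Lemma 18, and symmetry and transitivity are clear. The case (S1) follows from (3).

In (S2), if $f(\bar t)=f(\bar u)$, the conclusion is an instance of reflexivity. Otherwise both terms lie in $U$ by item 1, so the induction hypothesis reads $f(h\bar t)\sim'f(h\bar u)$. These terms are transparent by Lemma 18, and (S2) applies in $M'$.

Suppose $t$ is confined to $\ell$ through assertions $s_j\twoheadleftarrow\ell_j$ of $\sigma E$. Then $hs_j\twoheadleftarrow\ell_j$ is in $\sigma'E$ by (3), and $hs_j\sim'ht$ by induction. So $ht$ is confined to $\ell$. This also settles (S3), since $h$ fixes the names occurring in $E$.

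*Item 3.* We use induction on $|\omega t|$. If the $\approx$-class of $t$ misses $U$, then $ht=hu=\mathsf m\in D'$. Otherwise, replacing $t,u$ by $\rho t,\rho u$, we may assume that $t,u\in U$. Take a chain from Lemma 13. By item 1, all its terms lie in $U$.

Outer links are preserved by item 2. The ends $f(\bar v),f(\bar w)$ of an inner link are sent to $f(h\bar v),f(h\bar w)$. Since $|\omega v_j|<|\omega t|$, induction gives $hv_j\approx'hw_j$ for all $j$. So inner links are preserved too, and $ht\approx'hu$. ∎

*Proof of Theorem 15.* Fix $i$ and omit it as before. We show, by induction on the subformula $\delta$ of $\beta_i$, that if $M\models\tau\delta$ with witnesses $\tau$, then $M'\models\tau'\delta$ with witnesses $\tau'$. By (3), $\tau'\delta$ results from $\tau\delta$ by applying $h$ at every public occurrence. Consider why $\tau\delta$ is true.

- **It equals $\sigma\varepsilon$ for some $\varepsilon\in E$.** Applying $h$ at the public occurrences of both sides gives $\tau'\delta=\sigma'\varepsilon$.
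- **It is another equality or membership in $\Phi$.** Apply Lemmas 18 and 19, noting that $h$ fixes the names in the lists of $\beta_i$.
- **It is a conjunction.** Apply the induction hypothesis.
- **The clause for *says* applies**, with speaker $pk(k)\in P$ and $k\in D$. The new speaker is $pk(hk)$, and $hk\in D'$. Apply the induction hypothesis to the body.
- **It is existential.** By Lemma 18, $h$ sends its public terms and its witness into $D'$. Apply the induction hypothesis to the body.

Taking $\delta=\beta_i$ gives $M_i'\models\sigma'\beta_i$ with witnesses $\tau'$. Every value of $\tau'$ has at most $|U|=O(N)$ subterms. ∎

### 4.4 NP algorithm for insecurity

We use the following standard fact [NO80]. Given finitely many equations between ground terms and two further ground terms, all as DAGs, one can decide in polynomial time whether the two terms are related by the congruence that the equations generate.

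**Lemma 20.** *Given a state, an assertion $\gamma$ and terms for its bound variables, one can check in polynomial time whether $\gamma$ is true in the canonical structure with these witnesses.*

*Proof.* Compute the kernel and follow Definition 7 through the subformulas of $\gamma$. This requires tests for $D$, for confinement and for $\approx$.

Lemma 2 decides membership in $D$. By Observation 12(1), $\sim$ can be computed by saturation on $\mathsf{st}(E)\cap D$. To test whether $t$ is confined to $\ell$, during or after saturation, collect the lists $\ell'\supseteq\ell$ for which some $s\twoheadleftarrow\ell'$ in $E$ has $s\sim t$. Check that there is at least one and that their intersection is $\ell$.

Each member of $D$ is built from opaque terms by constructors in exactly one way. Regard the opaque terms as constants. Then $D$ is the set of ground terms over these constants, and $\approx$ is generated by the at most $|\mathsf{st}(E)|^2$ nontrivial pairs of $\sim$. The fact above decides it. ∎

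*Proof of Theorem 4.* Guess an interleaving $\xi$ of at most $K$ sessions, a ground substitution on its free variables, and witnesses for each of the $2L+1$ conditions of Definition 3. All terms are guessed as DAGs of polynomial size. Names absent from the input are interchangeable, so they can be given short codes. Using Lemma 20, accept if in every condition the right-hand side is true in the canonical structure of the left-hand side.

If the algorithm accepts, the guess is an attack by the first half of Theorem 14.

Conversely, let $(\xi,\sigma)$ be an attack. Apply Theorem 15 to the states $\mathsf k_I(A_i)$ and the assertions $\beta_i$, with $r=L+1$. Hypothesis (i) is $(\mathrm I_i)$, (ii) is Lemma 10, and (iii) holds because variables are received before they are sent. We obtain a small $\sigma'$ and small witnesses that pass all the intruder's checks.

The conditions $(\mathrm H_i)$ do not mention $\sigma$. For each of them, Lemma 10 and Theorem 15, with $r=1$ and the empty substitution, supply small witnesses. So some guess is accepted. ∎

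## 5 Discussion and future work

### 5.1 Two immediate extensions

Only Lemma 10 uses the fact that agents start without assertions. They may therefore start with any closed assertions that are true in $G$ and whose public terms they know, such as predicates recording who is eligible to vote.

The destructor schemes may also be part of the input. If they have $d$ subterms in all, then $|U|\le 2(1+d)|P|$, and Lemma 2 still gives a polynomial algorithm.

### 5.2 Richer theories and disjunction

The argument needs a free term algebra, since it infers equal head symbols from equal images under $\omega$. It also needs a single canonical structure for each state. Operators such as XOR break the first property, and full disjunction breaks the second. Both extensions are raised in [RSS23], and we leave them open.
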